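\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\prk}{\mathrm{P}_{r,k}}
\newcommand{\quot}{\mathsf{Quot}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\dbl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\qc}[2]{\dbl{#2}^{\quot}_{#1}}
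\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Quot schemes and quantum $K$-theory]{Quot schemes and quantum $K$-theory without wall-crossing or degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sinha and Zhang proved that virtual Euler characteristics on Quot schemes of curves form a topological quantum field theory, and that in genus zero they compute the three-pointed quantum $K$-invariants of the Grassmannian. We give short proofs of both theorems. The comparison with stable maps comes from a smooth incidence variety over the Quot scheme, on which the evaluation maps are regular. The gluing laws come from a single torus localization, carried out in all genera at once.
\end{abstract}

\maketitle

\section{Introduction}

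\subsection{Overview}
The space of maps from $\bP^1$ to a Grassmannian can be compactified by stable maps or by a Quot scheme. The first compactification defines the quantum $K$-theory of Givental and Lee \cite{Giv,Lee}, which Buch and Mihalcea \cite{BM} computed for Grassmannians. The second was used by Bertram \cite{Ber} to compute quantum cohomology. Sinha and Zhang \cite{SZ1} showed that Quot schemes compute the quantum $K$-ring as well, and that Quot schemes of curves of all genera realize the associated topological quantum field theory (TQFT).

Their proof passes from stable maps to Quot schemes through the $\epsilon$-wall-crossing of \cite{ZZ} and the light-to-heavy wall-crossing of \cite{RZ}, with an estimate of an $I$-function for each. It obtains the gluing laws from these wall-crossings and the expanded degenerations of Li and Wu \cite{LW}. It also needs a vanishing theorem, proved by localization in the companion paper \cite{SZ2}.

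We prove the same theorems with no wall-crossing, no $I$-function and no degeneration of the curve. No result of \cite{SZ1} or \cite{SZ2} is assumed. We keep their notation.

\subsection{The quantum $K$-ring}
Fix $0<r\le N$, and put $k=N-r$ and $X=\mathrm{Gr}(r,N)$. As in \cite{SZ1}, statements that involve stable maps assume $k>0$. Write $0\to S\to\cO_X^{\oplus N}\to Q\to0$ for the tautological sequence. Let $\prk$ be the set of partitions in the $r\times k$ rectangle, and let $\lambda^*$ be the complement of $\lambda$ in it. The Schubert structure sheaves $\cO_\lambda$, $\lambda\in\prk$, are a $\Z$-basis of $K(X)$.

For $1\le n\le3$ and $V_i\in K(X)$, set
\[
\dbl{V_1,\dots,V_n}_{0,n}=\sum_{d\ge0}q^d\,\chi\Big(\overline M_{0,n}(X,d),\prod_i\ev_i^*V_i\Big),
\]
where the term of degree zero is $\chi(X,\prod_iV_i)$. Let $(F^{\alpha,\beta})$ be the inverse of the matrix $F_{\alpha,\beta}=\dbl{\cO_\alpha,\cO_\beta}_{0,2}$. The ring $\mathrm{QK}(X)$ is $K(X)\otimes\Z[[q]]$ with the product
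\[
\cO_\lambda\bullet\cO_\mu=\sum_\nu N_{\lambda,\mu}^\nu\cO_\nu,\qquad
N_{\lambda,\mu}^\nu=\sum_\alpha\dbl{\cO_\lambda,\cO_\mu,\cO_\alpha}_{0,3}\,F^{\alpha,\nu}.
\]
Here and below, sums over partitions run over $\prk$.

\subsection{Quot scheme invariants}
For a smooth projective complex curve $C$ of genus $g$, let $\quot_d(C)$ be the Quot scheme of subsheaves of $\cO_C^{\oplus N}$ of rank $r$ and degree $-d$. Its universal subsheaf $\cS$ restricts to a vector bundle $\cS_p$ on $\quot_d(C)$ for each $p\in C$. The obstruction theory of \cite{MO} gives a virtual structure sheaf, and hence a virtual Euler characteristic $\chi^\vir$.

Identify the representation ring of $\mathrm{GL}_r(\C)$ with
$R=\Z[z_1^{\pm1},\dots,z_r^{\pm1}]^{S_r}$,
where $\rS=z_1+\dots+z_r$ is the dual of the standard representation. Thus $\det\rS=z_1\cdots z_r$. Substituting the $K$-theoretic Chern roots of $\cS_p$ into $\rV\in R$ gives a class $\rV(\cS_p)$. Substituting those of $S$ gives a class on $X$, which we denote by the italic letter $V$.

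Let $\cR^{r,\ell}\subset R$ consist of the polynomials of degree at most $\ell$ in each variable. It has the Schur polynomials $s_\lambda$ with $\lambda_1\le\ell$ as a basis. The Schur bundles $\mathbb S^\lambda(S)$, $\lambda\in\prk$, are a basis of $K(X)$, so $\cO_\lambda$ has a unique lift $\rO_\lambda\in\cR^{r,k}$. Put $\rO_\nu^*=\rO_{\nu^*}\cdot\det\rS$.

\begin{definition}
For $\rV_1,\dots,\rV_n\in R$ and $p_1,\dots,p_n\in C$, set
\[
\qc{g}{\rV_1,\dots,\rV_n}=\sum_{d\ge0}q^d\,\chi^\vir\Big(\quot_d(C),\prod_i\rV_i(\cS_{p_i})\Big).
\]
For tuples $\underline\lambda=(\lambda^1,\dots,\lambda^a)$ and $\underline\nu=(\nu^1,\dots,\nu^b)$ of elements of $\prk$, set
\[
N(g)_{\underline\lambda}^{\underline\nu}=\qc{g}{\rO_{\lambda^1},\dots,\rO_{\lambda^a},\rO^*_{\nu^1},\dots,\rO^*_{\nu^b}}.
\]
\end{definition}

The first series depends only on $g$ and on the product of the $\rV_i$, as Theorem~\ref{thm:bethe} will show.

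\subsection{The theorems of Sinha and Zhang}

\begin{theorem}[{\cite[Theorem 1.5]{SZ1}}]\label{thm:tqft}
Assign $K(X)\otimes\Z[[q]]$, with its Schubert basis, to a circle, and the matrix $N(g)_{\underline\lambda}^{\underline\nu}$ to a connected cobordism of genus $g$. This is a $(1+1)$-TQFT over $\Z[[q]]$. In particular $N(0)_\lambda^\nu=\delta_{\lambda,\nu}$, and for $m\ge1$,
\[
\sum_{\underline\mu\in(\prk)^m}N(g_1)_{\underline\lambda}^{\underline\mu}\,N(g_2)_{\underline\mu}^{\underline\nu}=N(g_1+g_2+m-1)_{\underline\lambda}^{\underline\nu}.
\]
\end{theorem}

The torus $T=(\C^*)^N$ acts on $\C^N$ with characters $t_1,\dots,t_N$. The series above have equivariant versions, marked by a superscript $T$, whose coefficients are Laurent polynomials in the $t_a$.

\begin{theorem}[{\cite[Theorem 1.13]{SZ1}}]\label{thm:compare}
For $1\le n\le3$ and $\rV_1,\dots,\rV_n\in\cR^{r,k}$,
\[
\qc{0}{\rV_1,\dots,\rV_n}=\dbl{V_1,\dots,V_n}_{0,n}.
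\]
The equality also holds $T$-equivariantly.
\end{theorem}

\begin{cor}[{\cite[Theorems 1.2 and 1.10]{SZ1}}]\label{cor:ring}
We have $N_{\lambda,\mu}^\nu=N(0)_{\lambda,\mu}^\nu$. Moreover, the quantum reduction map
\[
\kappa:R\otimes\Z[[q]]\to\mathrm{QK}(X),\qquad\kappa(\rV)=\sum_\alpha\qc{0}{\rV,\rO_\alpha^*}\,\cO_\alpha,
\]
is a surjective ring homomorphism.
\end{cor}

The next three subsections describe the ingredients of our proof.

\subsection{An incidence variety}
A subsheaf $\phi:E\hookrightarrow\cO_{\bP^1}^{\oplus N}$ has no value in $X$ at a point $p$ where $\phi_p$ drops rank. We remedy this by choosing a value: at each marked point we add to the data an $r$-plane containing the image of $\phi_p$.

The resulting space $Z$ turns out to be smooth and irreducible. With three marked points it is birational to $\overline M_{0,3}(X,d)$ over $X^3$, so it computes the quantum $K$-invariants. It is also the zero locus of a section of a vector bundle on $\quot_d(\bP^1)\times X^3$, and the Koszul complex shows that it computes the Quot scheme invariants. This proves Theorem~\ref{thm:compare}.

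The Koszul complex in question is modeled on Kapranov's resolution of the diagonal \cite{Kap}. Birational invariance has been used in quantum $K$-theory since Givental--Lee \cite{GL}; see also \cite{BM}. The smoothness of $Z$ plays the part that the moving lemma of \cite{Ber} plays in cohomology.

\subsection{A sum over Bethe roots}
Regard $t_1,\dots,t_N$ as distinct nonzero complex numbers, and put $P(y)=\prod_{a=1}^N(1-y/t_a)$. Define
\[
B_i=P(z_i)\prod_{j\ne i}\Big(-\frac{z_j}{z_i}\Big),\qquad
\Delta=\prod_{i\ne j}\Big(1-\frac{z_i}{z_j}\Big),\qquad
H=\frac1\Delta\det\Big(-z_j\frac{\partial B_i}{\partial z_j}\Big)_{i,j=1}^r.
\]
For $I=\{a_1<\dots<a_r\}\subset\{1,\dots,N\}$, let $t_I=(t_{a_1},\dots,t_{a_r})$. Near $t_I$, the function $B_i$ is a unit times $z_i-t_{a_i}$. Hence $B_1,\dots,B_r$ are local coordinates centered at $t_I$, and $H(t_I)\ne0$. In particular, the \emph{Bethe equations}
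\[
B_1=\dots=B_r=q
\]
have a unique solution $z_I\in\C[[q]]^r$ with constant term $t_I$.

\begin{theorem}\label{thm:bethe}
For every $g\ge0$ and all $\rV_1,\dots,\rV_n\in R$, with product $\rV$,
\[
\dbl{\rV_1,\dots,\rV_n}_g^{\quot,T}=\sum_I\rV(z_I)\,H(z_I)^{g-1}.
\]
\end{theorem}

The sum has exactly $\operatorname{rank}K(X)$ terms. Because of this, the degeneration formulas of \cite{SZ1} reduce to inverting a square matrix. Let $G_{\alpha,\beta}=\qc{0}{\rO_\alpha,\rO_\beta}$, and let $(G^{\alpha,\beta})$ be the inverse matrix. When $k>0$, Theorem~\ref{thm:compare} says that $G=F$.

\begin{cor}[{\cite[Theorem 1.16]{SZ1}}]\label{cor:degen}
For $\rV,\rW\in R$, both equivariantly and non-equivariantly,
\begin{align}
\qc{g_1+g_2}{\rV,\rW}&=\sum_{\alpha,\beta}\qc{g_1}{\rV,\rO_\alpha}\,G^{\alpha,\beta}\,\qc{g_2}{\rO_\beta,\rW},\label{eq:deg1}\\
\qc{g+1}{\rV}&=\sum_{\alpha,\beta}\qc{g}{\rV,\rO_\alpha,\rO_\beta}\,G^{\alpha,\beta}.\label{eq:deg2}
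\end{align}
\end{cor}

The shape of Theorem~\ref{thm:bethe} is familiar from supersymmetric gauge theory \cite{NS}. These Bethe equations were linked to $\mathrm{QK}(X)$ by Gorbounov and Korff \cite{GK}. Ueda and Yoshida \cite{UY} identified the corresponding sums with twisted indices and verified the TQFT axioms for them; see \cite{Guo} for other levels, and \cite{BFK} for a geometric treatment of abelian theories. A Vafa--Intriligator formula for the Quot scheme invariants is proved in \cite{SZ2}, where positive genus is deduced from the TQFT.

We reverse that order and prove the formula first. The method is the localization used in cohomology by Marian and Oprea \cite{MO}, and for hyperquot schemes by Ontani, Sinha and Xu \cite{OSX}. As in \cite{OS}, the fixed loci are summed by Lagrange inversion.

\subsection{Vanishing in genus zero}
The last ingredient is due to Sinha and Zhang \cite{SZ2}. We derive it from the genus zero case of the same localization.

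\begin{prop}\label{prop:vanish}
If $d>0$, $\rW\in\cR^{r,2k+d-1}$ and $\rV=\rW\cdot\det\rS$, then $\chi^T(\quot_d(\bP^1),\rV(\cS_p))=0$.
\end{prop}

\subsection{Plan of the paper}
Section~\ref{sec:prelim} states the standard results that we use and proves an interpolation lemma. Section~\ref{sec:tqft} deduces Theorem~\ref{thm:tqft} and the two corollaries from Theorem~\ref{thm:compare}, Theorem~\ref{thm:bethe} and Proposition~\ref{prop:vanish}. These are proved in Sections~\ref{sec:incidence}, \ref{sec:local} and~\ref{sec:vanish}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{$K$-theory of the Grassmannian}
We use the classical duality \cite[\S8]{Buch}, \cite[\S5.1]{BM}
\begin{equation}\label{eq:dual}
\chi(X,\cO_\lambda\cdot\cO_{\nu^*}\cdot\det S)=\delta_{\lambda,\nu}.
\end{equation}
We also need Lagrange interpolation for symmetric polynomials (cf.\ \cite{CL}). Write $\wedge_yE=\sum_jy^j\wedge^jE$.

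\begin{lemma}\label{lem:interp}
\begin{enumerate}[\normalfont(i)]
\item If the $t_a$ are distinct and nonzero, then the square matrix $(\rO_\alpha(t_I))_{\alpha,I}$ is invertible.
\item For $\rV\in\cR^{r,k}$, we have $\chi^T\big(X,V\cdot\prod_{i=1}^r\wedge_{-z_i}Q^\vee\big)=\rV(z_1,\dots,z_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $\ell_I(z)=\prod_{i=1}^r\prod_{b\notin I}(1-z_i/t_b)$ lies in $\cR^{r,k}\otimes\C$, and $\ell_I(t_J)\neq0$ exactly when $J=I$. This space has dimension $\binom Nr$, so the $\ell_I$ are a basis, and
\[
\rV(z)=\sum_I\frac{\rV(t_I)\,\ell_I(z)}{\ell_I(t_I)}\qquad\text{for }\rV\in\cR^{r,k}\otimes\C.
\]
This proves (i). The right side is the fixed point formula for the Euler characteristic in (ii).
\end{proof}

\subsection{The two compactifications}\label{sec:compact}
Assume $k>0$, and let $\Mor_d$ be the space of maps $\bP^1\to X$ of degree $d$.
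\begin{enumerate}[(a)]
\item The scheme $\quot_d(\bP^1)$ is smooth, irreducible and projective \cite{Str}, and it contains $\Mor_d$ as a nonempty open subset. It is unobstructed, so $\chi^\vir=\chi$ on it.
\item The coarse space of $\overline M_{0,3}(X,d)$ is projective with finite quotient singularities, and it contains $\Mor_d$ as a dense open subset \cite[Theorems 1--3]{FP}. Euler characteristics of classes pulled back from $X^3$ are the same on the stack and on the coarse space.
\item Finite quotient singularities are rational \cite[Proposition 5.15]{KM}. That is, $Rf_*\cO=\cO$ for every resolution $f$. A projective $T$-variety has a $T$-equivariant resolution \cite[Chapter 3]{Kol}.
\end{enumerate}

\subsection{Virtual localization}\label{sec:virloc}
The following description of the $T$-fixed locus of $\quot_d(C)$ is from \cite{MO}. Its components are indexed by the subsets $I=\{a_1<\dots<a_r\}$ and the vectors $\bd\in\Z_{\ge0}^r$ with $|\bd|=d$. Each is a product of symmetric powers $C^{(\bd)}=C^{(d_1)}\times\dots\times C^{(d_r)}$, on which
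\[
\cS=\cL_1\oplus\dots\oplus\cL_r,\qquad\cL_i=t_{a_i}\cO(-\mathcal D_i),
\]
where $\mathcal D_i\subset C^{(\bd)}\times C$ is the $i$th universal divisor. If $\pi$ is the projection along $C$, the virtual tangent bundle restricts to
\begin{equation}\label{eq:tangent}
\sum_{i=1}^r\sum_{a=1}^NR\pi_*(t_a\cL_i^\vee)-\sum_{i,j=1}^rR\pi_*(\cL_i^\vee\otimes\cL_j).
\end{equation}
The terms with $a=a_i$ and those with $j=i$ make up the tangent bundle of $C^{(\bd)}$, whose induced virtual structure sheaf is the ordinary one. The other terms make up the virtual normal bundle $\cN$.

The virtual localization formula in $K$-theory \cite[\S3]{Qu}, followed by Riemann--Roch on each $C^{(\bd)}$, says that for an equivariant class $E$,
\begin{equation}\label{eq:loc}
\chi^{\vir,T}(\quot_d(C),E)=\sum_I\sum_{|\bd|=d}\int_{C^{(\bd)}}\frac{\ch(E)\,\td(C^{(\bd)})}{\ch(\wedge_{-1}\cN^\vee)}.
\end{equation}
Here $\ch$ treats the $t_a$ as scalars. (The formula for $T$ follows from the one for $\C^*$, by restriction to one-parameter subgroups with distinct weights.)

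\subsection{Cohomology of symmetric powers}\label{sec:sym}
We follow \cite[Chapters I and VIII]{ACGH}. Choose a basis $\xi_1,\eta_1,\dots,\xi_g,\eta_g$ of $H^1(\mathrm{Jac}\,C)$ in which the theta class is $\theta=\sum_c\xi_c\eta_c$. Let $\xi_{i,c},\eta_{i,c}$ be the pullbacks to $C^{(\bd)}$ under the Abel--Jacobi map of the $i$th factor. Put
\[
x_i=c_1(\cO(\mathcal D_i)_p),\qquad\theta_{ij}=\sum_{c=1}^g\xi_{i,c}\,\eta_{j,c},\qquad\theta(\bfm)=\sum_{i,j}m_im_j\theta_{ij}\quad(\bfm\in\Z^r).
\]
The class $x_i$ does not depend on $p$. The divisor $\sum m_i\mathcal D_i$ has K\"unneth decomposition $\bfm\cdot x+\gamma+(\bfm\cdot\bd)[p]$, with $\gamma^2=-2\theta(\bfm)[p]$. Grothendieck--Riemann--Roch therefore gives
\begin{equation}\label{eq:grr}
\ch R\pi_*\cO\Big(\sum m_i\mathcal D_i\Big)=e^{\bfm\cdot x}\big(\bfm\cdot\bd+1-g-\theta(\bfm)\big).
\end{equation}

By Poincar\'e's formula, the class $x_i^{d_i-l}$ on $C^{(d_i)}$ pushes forward to $\theta^{g-l}/(g-l)!$ on the Jacobian, and to zero if $l>g$. This gives the following \emph{integration rule} for monomials in the $x_i,\xi_{i,c},\eta_{i,c}$ with no repeated odd class. Such a monomial has integral zero over $C^{(\bd)}$ unless its odd classes occur in pairs $\xi_{i,c}\eta_{i,c}$. If they do, one replaces each pair by $x_i$ and takes the coefficient of $x^\bd=\prod_ix_i^{d_i}$.

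\section{The quantum-$K$ TQFT}\label{sec:tqft}

In this section we take Theorem~\ref{thm:compare}, Theorem~\ref{thm:bethe} and Proposition~\ref{prop:vanish} for granted. The first of these is needed only for Corollary~\ref{cor:ring}.

\subsection{Degeneration formulas}
\begin{proof}[Proof of Corollary~\ref{cor:degen}]
We first work equivariantly, with distinct $t_a$. Let $M=(\rO_\alpha(z_I))_{\alpha,I}$ and $D=\operatorname{diag}(H(z_I))$. By Lemma~\ref{lem:interp}(i), $M$ is invertible at $q=0$, and hence over $\C[[q]]$. Theorem~\ref{thm:bethe} gives $G=MD^{-1}M^{\top}$. Thus $M^{\top}G^{-1}M=D$, that is,
\[
\sum_{\alpha,\beta}\rO_\alpha(z_I)\,G^{\alpha,\beta}\,\rO_\beta(z_J)=\delta_{I,J}\,H(z_I).
\]
By this identity and Theorem~\ref{thm:bethe}, both sides of \eqref{eq:deg1} equal $\sum_I(\rV\rW H^{g_1+g_2-1})(z_I)$, and both sides of \eqref{eq:deg2} equal $\sum_I(\rV H^g)(z_I)$.

Each coefficient of $G^{\alpha,\beta}$ is a Laurent polynomial in the $t_a$ divided by a power of $\det G|_{q=0}$. At $t=(1,\dots,1)$ this is the determinant of the Euler pairing on $K(X)$, which is nonzero by \eqref{eq:dual}. So we may let $t\to(1,\dots,1)$.
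\end{proof}

\subsection{Orthogonality}
The product $\rO_\lambda\rO_{\nu^*}$ lies in $\cR^{r,2k}$. Hence \eqref{eq:dual} in degree zero and Proposition~\ref{prop:vanish} in positive degree give
\begin{equation}\label{eq:orth}
\qc{0}{\rO_\lambda,\rO_\nu^*}=\delta_{\lambda,\nu}.
\end{equation}
Taking $g_2=0$ and $\rW=\rO_\nu^*$ in \eqref{eq:deg1}, we find that for all $\rV\in R$,
\begin{equation}\label{eq:raise}
\qc{g}{\rV,\rO_\nu^*}=\sum_\alpha\qc{g}{\rV,\rO_\alpha}\,G^{\alpha,\nu}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:tqft}}
By \eqref{eq:raise}, the formulas \eqref{eq:deg1} and \eqref{eq:deg2} become
\begin{align}
\qc{g_1+g_2}{\rV,\rW}&=\sum_\beta\qc{g_1}{\rV,\rO_\beta^*}\,\qc{g_2}{\rO_\beta,\rW},\label{eq:glue1}\\
\qc{g+1}{\rV}&=\sum_\beta\qc{g}{\rV,\rO_\beta^*,\rO_\beta}.\label{eq:glue2}
\end{align}
Assign to a disconnected cobordism the tensor product of the matrices of its components. This is well defined and compatible with permutations of the circles, since $N(g)$ is symmetric in its lower indices and in its upper indices. The cylinder acts as the identity by \eqref{eq:orth}.

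Two cobordisms can be composed by gluing one pair of circles at a time. Each step either joins two components or adds a handle to one component. By \eqref{eq:glue1} in the first case and \eqref{eq:glue2} in the second, the step contracts the corresponding pair of indices. So the assignment respects composition. \qed

\subsection{Structure constants and quantum reduction}
\begin{proof}[Proof of Corollary~\ref{cor:ring}]
Take $g=0$ and $\rV=\rO_\lambda\rO_\mu$ in \eqref{eq:raise}. The left side is $N(0)_{\lambda,\mu}^\nu$, and the right side is $N_{\lambda,\mu}^\nu$ by Theorem~\ref{thm:compare}. The coefficient of $\cO_\nu$ in $\kappa(\rV)\bullet\kappa(\rW)$ is therefore
\[
\sum_{\alpha,\beta}\qc{0}{\rV,\rO_\alpha^*}\,\qc{0}{\rW,\rO_\beta^*}\,\qc{0}{\rO_\alpha,\rO_\beta,\rO_\nu^*}=\qc{0}{\rV\rW,\rO_\nu^*},
\]
where we applied \eqref{eq:glue1} twice. So $\kappa$ is multiplicative. By \eqref{eq:orth} it sends $\rO_\lambda$ to $\cO_\lambda$, so it is unital and surjective.
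\end{proof}

\section{Comparison with stable maps}\label{sec:incidence}

In this section $k>0$ and $\quot_d=\quot_d(\bP^1)$.

\subsection{The incidence variety}
Fix distinct points $p_1,\dots,p_n\in\bP^1$. On $\quot_d\times X^n$, let $Q_i$ be the pullback of $Q$ from the $i$th copy of $X$. The compositions $\cS_{p_i}\to\cO^{\oplus N}\to Q_i$ form a $T$-invariant section $\sigma$ of $\bigoplus_i\cS_{p_i}^\vee\otimes Q_i$. Its zero scheme is
\[
Z=\big\{(\phi:E\hookrightarrow\cO_{\bP^1}^{\oplus N},\,W_1,\dots,W_n)\ :\ \phi_{p_i}(E_{p_i})\subset W_i\text{ for all }i\big\},
\]
where $E_{p_i}$ denotes the fiber. Let $\ev_i:Z\to X$ be the map that records $W_i$.

\begin{lemma}\label{lem:smooth}
The section $\sigma$ is transverse to the zero section. The variety $Z$ is smooth and irreducible, and it contains $\Mor_d$ as a dense open subset, on which $\ev_i$ is evaluation at $p_i$.
\end{lemma}

\begin{proof}
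At a point $(\phi,W_1,\dots,W_n)$ of $Z$, the derivative of $\sigma$ takes values in $\bigoplus_i\Hom(E_{p_i},\C^N/W_i)$. Put $K_i=\ker\phi_{p_i}$. Moving $W_i$ in the direction $u\in\Hom(W_i,\C^N/W_i)$ changes the $i$th component of $\sigma$ by $-u\circ\phi_{p_i}$. Since $E_{p_i}/K_i$ embeds in $W_i$, this produces every map $E_{p_i}\to\C^N/W_i$ that vanishes on $K_i$. Moving $\phi$ to $\phi+\varepsilon\psi$, with $\psi\in H^0(E^\vee)\otimes\C^N$, changes $\sigma$ by $(\psi_{p_i}\bmod W_i)_i$. So it suffices to prove that
\[
H^0(E^\vee)\longrightarrow\bigoplus_iK_i^\vee
\]
is surjective.

View $K_i^\vee$ as a skyscraper sheaf at $p_i$, and let $E'$ be the kernel of the surjection $E^\vee\to\bigoplus_iK_i^\vee$. As $\phi_{p_i}$ kills $K_i$, the generically surjective map $\phi^\vee:\cO^{\oplus N}\to E^\vee$ factors through $E'$. Thus $E'$ contains a quotient of $\cO^{\oplus N}$ with torsion cokernel. On $\bP^1$ this forces $H^1(E')=0$, which gives the required surjectivity.

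Hence $Z$ is smooth. The fibers of the proper map $Z\to\quot_d$ are nonempty products of Grassmannians, and $\quot_d$ is connected. So $Z$ is connected, and therefore irreducible. Over $\Mor_d$ each $\phi_{p_i}$ has rank $r$, and $Z$ is the graph of the evaluation map.
\end{proof}

\begin{lemma}\label{lem:koszul}
For $\rV_1,\dots,\rV_n\in\cR^{r,k}$,
\[
\chi^T\Big(Z,\prod_i\ev_i^*V_i\Big)=\chi^T\Big(\quot_d,\prod_i\rV_i(\cS_{p_i})\Big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:smooth}, the Koszul complex of $\sigma$ resolves $\cO_Z$. The left side is therefore
\[
\chi^T\Big(\quot_d\times X^n,\ \prod_i\big(V_i\cdot\wedge_{-1}(\cS_{p_i}\otimes Q_i^\vee)\big)\Big),
\]
with $V_i$ pulled back from the $i$th copy of $X$. Only the $i$th factor involves that copy. Its pushforward along that copy is $\rV_i(\cS_{p_i})$, by Lemma~\ref{lem:interp}(ii) with $z_1,\dots,z_r$ the $K$-theoretic Chern roots of $\cS_{p_i}$.
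\end{proof}

\subsection{Proof of Theorem~\ref{thm:compare}}
Let $n=3$, and let $\overline M$ be the coarse space of $\overline M_{0,3}(X,d)$. Embed $\Mor_d$ in $\overline M$ by marking $p_1,p_2,p_3$. Choose an equivariant resolution $Y$ of the closure of $\Mor_d$ in $Z\times\overline M$. By Lemma~\ref{lem:smooth} and \S\ref{sec:compact}, the projections $Y\to Z$ and $Y\to\overline M$ are birational, and their targets have rational singularities. So the derived pushforward of $\cO_Y$ under each is the structure sheaf. The two maps $Y\to X^3$ agree on a dense open set, and hence everywhere. The projection formula gives
\[
\chi^T\Big(\overline M,\prod_i\ev_i^*V_i\Big)=\chi^T\Big(Y,\prod_i\ev_i^*V_i\Big)=\chi^T\Big(Z,\prod_i\ev_i^*V_i\Big),
\]
and Lemma~\ref{lem:koszul} finishes the case $n=3$.

For $n<3$, take the missing insertions to be $1$. This does not change the Quot scheme invariants. Nor does it change the stable map invariants: for $d>0$, the map $f$ that forgets a marking is a family of genus zero curves, so $Rf_*\cO=\cO$. \qed

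\section{Localization in all genera}\label{sec:local}

Fix a component $(I,\bd)$ of the fixed locus, and put $z_i=t_{a_i}e^{-x_i}$. This is the Chern character of $(\cL_i)_p$ for every $p$. The insertions in Theorem~\ref{thm:bethe} thus contribute $\rV(z)$ to \eqref{eq:loc}, whatever the marked points are. We expand functions of $z$ as series in $x$. Note that $\Delta$ and $B_i/x_i$ are invertible power series.

\subsection{The integrand}

\begin{lemma}\label{lem:integrand}
With $A_{ij}=\partial\log(B_i/x_i)/\partial x_j$, we have
\[
\frac{\td(C^{(\bd)})}{\ch(\wedge_{-1}\cN^\vee)}=\Delta^{1-g}\prod_i\Big(\frac{x_i}{B_i}\Big)^{d_i+1-g}\exp\Big(\sum_{i,j}A_{ij}\theta_{ij}\Big).
\]
\end{lemma}

\begin{proof}
Suppose that a $K$-theory class has Chern character $e^y(n-\vartheta)$, with $y,\vartheta\in H^2$, as in \eqref{eq:grr}. The $l$th power sum of its Chern roots is $ny^l-l\vartheta y^{l-1}$. So for an invertible power series $f$, the product of $f$ over the Chern roots is
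\[
f(y)^n\exp\big(-\vartheta f'(y)/f(y)\big).
\]
A term of \eqref{eq:tangent} of weight $\tau\ne1$ enters through $f(y)=1/(1-u)$, where $u=\tau^{-1}e^{-y}$. It contributes
\begin{equation}\label{eq:factor}
(1-u)^{-n}\exp\Big(\frac{u\,\vartheta}{1-u}\Big),
\end{equation}
or the inverse of this if the term has a minus sign. A term of weight $1$ enters through the Todd series $f(y)=y/(1-u)$. It contributes \eqref{eq:factor} formally multiplied by $y^n\exp(-\vartheta/y)$, which cancels the poles at $y=0$. The terms with $j=i$ are trivial bundles and contribute $1$.

For $R\pi_*(t_a\cL_i^\vee)$ we have $u=z_i/t_a$, $n=d_i+1-g$ and $\vartheta=\theta_{ii}$. The product over $a$ is
\begin{equation}\label{eq:first}
\Big(\frac{x_i}{P(z_i)}\Big)^{d_i+1-g}\exp\Big(\theta_{ii}\,\frac{\partial}{\partial x_i}\log\frac{P(z_i)}{x_i}\Big).
\end{equation}
For $R\pi_*(\cL_i^\vee\otimes\cL_j)$ with $i\ne j$, we have $u=z_i/z_j$, $n=d_i-d_j+1-g$ and $\vartheta=\theta_{ii}+\theta_{jj}-\theta_{ij}-\theta_{ji}$. Since
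\[
\frac{1-u}{1-u^{-1}}=-u\qquad\text{and}\qquad\frac u{1-u}+\frac{u^{-1}}{1-u^{-1}}=-1,
\]
the terms $(i,j)$ and $(j,i)$ together contribute
\begin{equation}\label{eq:second}
\Big[\Big(1-\frac{z_i}{z_j}\Big)\Big(1-\frac{z_j}{z_i}\Big)\Big]^{1-g}\Big(-\frac{z_i}{z_j}\Big)^{d_i-d_j}\exp(\theta_{ii}+\theta_{jj}-\theta_{ij}-\theta_{ji}).
\end{equation}
Put $b_i=\prod_{j\ne i}(-z_j/z_i)$. Then $\partial\log b_i/\partial x_j$ is $r-1$ for $j=i$ and $-1$ otherwise. So the product of \eqref{eq:second} over $i<j$ is
\[
\Delta^{1-g}\prod_ib_i^{-(d_i+1-g)}\exp\Big(\sum_{i,j}\theta_{ij}\frac{\partial\log b_i}{\partial x_j}\Big).
\]
Multiply by the factors \eqref{eq:first} and use $B_i=P(z_i)\,b_i$.
\end{proof}

\subsection{Integration over the fixed locus}

\begin{lemma}\label{lem:gauss}
For any power series $h$ and $A_{ij}$ in $x_1,\dots,x_r$,
\[
\int_{C^{(\bd)}}h\,\exp\Big(\sum_{i,j}A_{ij}\theta_{ij}\Big)=[x^\bd]\ h\cdot\det(\delta_{ij}+x_iA_{ij})^g.
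\]
\end{lemma}

\begin{proof}
The exponential is the product over $c=1,\dots,g$ of $\exp(\sum_{i,j}A_{ij}\xi_{i,c}\eta_{j,c})$. In the $c$th factor, the terms whose odd classes occur in pairs add up to
\[
\sum_{K\subset\{1,\dots,r\}}\det(A_{ij})_{i,j\in K}\prod_{i\in K}\xi_{i,c}\eta_{i,c}.
\]
The integration rule of \S\ref{sec:sym} discards the other terms and replaces $\xi_{i,c}\eta_{i,c}$ by $x_i$. The sum then becomes the expansion of $\det(\delta_{ij}+x_iA_{ij})$ in principal minors.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bethe}}
For the $A_{ij}$ of Lemma~\ref{lem:integrand},
\[
\delta_{ij}+x_iA_{ij}=\frac{x_i}{B_i}\,\frac{\partial B_i}{\partial x_j},\qquad\text{and}\qquad\det\Big(\frac{\partial B_i}{\partial x_j}\Big)=H\Delta.
\]
By the two lemmas, the contribution of $(I,\bd)$ to \eqref{eq:loc} is
\begin{equation}\label{eq:residue}
\Res_{x=0}\ \rV H^g\Delta\,\frac{dx_1\wedge\dots\wedge dx_r}{B_1^{d_1+1}\cdots B_r^{d_r+1}}
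=\Res_{x=0}\ \rV H^{g-1}\,\frac{dB_1\wedge\dots\wedge dB_r}{B_1^{d_1+1}\cdots B_r^{d_r+1}}.
\end{equation}
Here the residue is the normalized integral over a small torus $|x_i|=\varepsilon$. Each $B_i/x_i$ is a unit, so this torus is homologous to a small torus $|B_i|=\varepsilon$ in the complement of $x_1\cdots x_r=0$. By Cauchy's formula, \eqref{eq:residue} is the coefficient of $B_1^{d_1}\cdots B_r^{d_r}$ in the Taylor expansion of $\rV H^{g-1}$ at $t_I$, in the coordinates $B_1,\dots,B_r$. (This is the usual proof of Lagrange--Good inversion \cite{Good}.)

Multiplying by $q^{|\bd|}$ and summing over $\bd$ evaluates this Taylor series at $B_1=\dots=B_r=q$. The result is $\rV(z_I)H(z_I)^{g-1}$, and summing over $I$ proves the theorem. \qed

\section{Vanishing in genus zero}\label{sec:vanish}

\begin{proof}[Proof of Proposition~\ref{prop:vanish}]
The Euler characteristic is a Laurent polynomial in the $t_a$, so we may take them distinct. Put
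\[
\Phi_\bd=\prod_i\frac{z_i^{rd_i-d}}{P(z_i)^{d_i+1}},\qquad
\Phi=\sum_{|\bd|=d}\Phi_\bd=[s^d]\prod_i\frac{z_i^{-d}}{P(z_i)-sz_i^r}.
\]
Then $\prod_iB_i^{-d_i-1}=(-1)^{(r-1)d}\Phi_\bd$, and $\Phi$ is symmetric. Let $\Gamma$ be a union of small circles around $t_1,\dots,t_N$. We claim that
\begin{equation}\label{eq:contour}
\chi^T(\quot_d(\bP^1),\rV(\cS_p))=\frac{\pm1}{r!\,(2\pi\sqrt{-1})^r}\int_{\Gamma^r}\rW\,\Delta\,\Phi\ dz_1\cdots dz_r.
\end{equation}
Indeed, use the left side of \eqref{eq:residue} with $g=0$, together with $dx_i=-dz_i/z_i$ and $\rV=z_1\cdots z_r\rW$. This gives the integral over those components of $\Gamma^r$ on which the variables lie on distinct circles. The other components contribute nothing. For small $s$, the polynomial $P(y)-sy^r$ has a single, simple zero inside each circle. If two variables lie on the same circle, taking residues before extracting $[s^d]$ makes them equal, and then $\Delta$ vanishes.

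By the Weyl denominator formula, the average of $\Delta_+=\prod_{i<j}(1-z_i/z_j)$ over $S_r$ is $\Delta/r!$. So we may replace $\Delta/r!$ by $\Delta_+$ in \eqref{eq:contour}, and it suffices to show that each $\rW\Delta_+\Phi_\bd$ has integral zero.

Let $i$ be the smallest index for which $d_i$ is maximal. Then $d_i\ge1$ and
\[
rd_i-d=\sum_j(d_i-d_j)\ge i-1.
\]
Regard $\rW\Delta_+\Phi_\bd$ as a function of $z_i$. The exponents of $z_i$ in $\Delta_+$ lie between $-(i-1)$ and $r-1$. Hence this function is regular at $z_i=0$, and all its finite poles are inside $\Gamma$. Its degree is at most
\[
(2k+d-1)+(r-1)+(rd_i-d)-N(d_i+1)=-2-k(d_i-1)\le-2.
\]
So it has no residue at infinity, and its integral over $z_i\in\Gamma$ is zero.
\end{proof}

\end{document}
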